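\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Tu}{T_{\uparrow}}
\newcommand{\Th}{T_{\rightarrow}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Last-passage shape near the axis]{A short proof of universality near the axis for the last passage shape in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider directed last passage percolation on the quadrant, with weight distributions drawn independently from row to row. Lin and Sepp\"al\"ainen proved that near the $y$-axis the time constant is $\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$, where $\mu$ and $\sigma^2$ are the averages of the row means and the row variances. We give a short proof under the same hypotheses. It keeps one site of the path in each row and then exchanges the rows, one at a time, for coin flips. The only outside result it needs is Rost's formula for i.i.d.\ exponential weights. For bounded weights it gives the error term $O(\alpha^{2/3}\log^3(1/\alpha))$.
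\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Lin and Sepp\"al\"ainen \cite{LS} on the limit shape of the corner growth model in a random environment.

The model describes queues in tandem. Customers $0,\dots,k$, all present at time zero, pass in order through single-server stations $0,\dots,\ell$, and station $j$ spends time $X(i,j)$ on customer $i$. The system empties at time
\begin{equation}\label{lpp}
T(k,\ell)=\max_\pi\sum_{z\in\pi}X(z),
\end{equation}
where $\pi$ runs over the up-right nearest-neighbor paths from $(0,0)$ to $(k,\ell)$; see Glynn and Whitt \cite{GW}. Formula \eqref{lpp} also makes sense for weights of either sign. In the random environment version, the weights of row $j$ are sampled from a distribution $F_j$ that is itself random. The object of interest is the time constant
\begin{equation}\label{Psi}
\Psi(x,y)=\lim_{N\to\infty}N^{-1}T(\fl{Nx},\fl{Ny}).
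\end{equation}

Rost \cite{Rost} computed $\Psi$ for i.i.d.\ exponential weights. For general i.i.d.\ weights with mean $\mu$ and variance $\sigma^2$, Martin \cite{Martin} showed under a tail condition that
\begin{equation}\label{univ}
\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)\qquad\text{as }\alpha\downarrow0.
\end{equation}
The main theorem of \cite{LS} says that \eqref{univ} persists for i.i.d.\ $\{F_j\}$, once the mean and the variance of $F_j$ are averaged over the environment.

The proof in \cite{LS} follows Martin's plan. Two Bernoulli models are solved by means of particle systems and convex duality. The weights are summed over blocks, the sums are made Gaussian by a nonuniform Berry--Esseen bound, and their random means are removed. The Gaussian model still has random variances. It is evaluated by running the same steps on a bounded, moment-matched version of the exponential model with random rates \cite{SK}, whose shape must then be expanded. Lin's dissertation \cite{Lin} gives a fuller account, and we know of no other proof.

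Our argument replaces this chain of approximations by one Taylor expansion. When $\alpha$ is small, little is lost by counting only one site of the path in each row. Smooth the resulting maximum at inverse temperature $\beta$, at a cost of order $\beta^{-1}\alpha\log(1/\alpha)$ per row. Up to an error of order $\beta^2$, a bounded row now enters only through averages of its entries and of their squared differences. The expectations of these involve nothing but $\mu$ and $\sigma^2$, so the row can be exchanged for coin flips. For $\beta=\alpha^{1/3}$ both errors are $o(\sqrt\alpha)$. To truncate the weights we need two Bernoulli inequalities, and both come from one elementary stationarity lemma.

\medskip

{\sl Further comments on the literature.}
Combining Lindeberg's exchange with a smoothed maximum is an idea of Chatterjee \cite{Chatterjee}; see also Carmona and Hu \cite{CH}. Suidan \cite{Suidan} applied it to last passage fluctuations in thin rectangles, and Krishnan and Quastel \cite{KQ} and Ransford \cite{Ransford} used the exchange for weakly disordered polymers. What we add is the exchange of whole rows under the averaged law, which is the step that disposes of the environment.

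Reducing tail estimates to Bernoulli models by integrating over levels is Martin's device \cite{Martin}, also used in \cite{LS}. The homogeneous strict-weak Bernoulli model was solved by Sepp\"al\"ainen \cite{Sep}. Its stationary version with boundaries is due to Basdevant, Enriquez, Gerin and Gou\'er\'e \cite{BEGG}; see also Ciech and Georgiou \cite{CG}. Lemma \ref{lem:stat} below is that construction with row and column parameters, as Emrah \cite{Emrah} uses them for exponential and geometric weights.

\medskip

{\sl Organization of this note.}
Section \ref{sec:main} states the theorem, Section \ref{sec:bern} proves the Bernoulli inequalities, and Section \ref{sec:proof} contains the truncation, the exchange of rows and the conclusion.

\medskip

{\sl Frequently used notation.}
We write $\bZ_+=\{0,1,2,\dots\}$ and $I(\cdot)$ for indicators. Functions of an array, such as $|X|$ or $I(X>x)$, are taken entry by entry. A geometric variable with mean $\lambda\ge0$ has $P(U=k)=\lambda^k(1+\lambda)^{-k-1}$ for $k\in\bZ_+$.

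\section{Main result}\label{sec:main}

Let $\{F_j\}_{j\in\bZ_+}$ be i.i.d.\ random distribution functions on $\bR$, with law $\bP$ and expectation $\bE$. Conditionally on them, let the weights $X(i,j)$, $(i,j)\in\bZ_+^2$, be independent with $X(i,j)\sim F_j$. The symbols $\mP$, $\mE$ and $\|\cdot\|_2$ refer to all the randomness together. The hypotheses are those of \cite{LS}:
\begin{gather}
\int_0^\infty\bigl(1-\bE F_0(x)\bigr)^{1/2}dx+\int_{-\infty}^0\bigl(\bE F_0(x)\bigr)^{1/2}dx<\infty,\label{A1}\\
\int_0^\infty\esssup_{\bP}\bigl(1-F_0(x)\bigr)\,dx+\int_{-\infty}^0\esssup_{\bP}F_0(x)\,dx<\infty.\label{A2}
\end{gather}
For $x\ge0$ put
\[
\bar p(x)=\mP\bigl(|X(0,0)|>x\bigr),\qquad b(x)=\esssup_{\bP}\mP\bigl(|X(0,0)|>x\bigm|F_0\bigr).
\]
We use \eqref{A1} and \eqref{A2} only through the finiteness of
\[
\e(K)=\int_K^\infty\sqrt{\bar p(x)}\,dx\quad(K\ge0)\qquad\text{and}\qquad A=\int_0^\infty b(x)\,dx.
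\]
In particular $\e(K)\to0$ as $K\to\infty$. Minkowski's inequality, applied to $(|X|-K)_+=\int_K^\infty I(|X|>x)\,dx$, gives
\begin{equation}\label{mink}
\bigl\|(|X(0,0)|-K)_+\bigr\|_2\le\e(K).
\end{equation}
The case $K=0$ shows that $\mu=\mE X(0,0)$ and $\sigma^2=\bE\operatorname{Var}(X(0,0)\mid F_0)$ are finite.

As in \cite{LS}, $\Psi$ denotes the almost sure and $L^1$ limit \eqref{Psi}, which exists by a standard subadditive argument (written out in \cite{Lin}). Its existence serves only to state the theorem. The proof bounds the upper and lower limits of $N^{-1}\mE T(\fl{N\alpha},N)$ directly.

\begin{thm}[{\cite[Theorem 2.2]{LS}}]\label{thm:main}
Under \eqref{A1} and \eqref{A2},
\[
\Psi(\alpha,1)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)\qquad\text{as }\alpha\downarrow0.
\]
\end{thm}

When the weights are bounded by a constant, the proof gives the error term $O(\alpha^{2/3}\log^3(1/\alpha))$. This improves the bound $o(\alpha^{3/5-\delta})$, $\delta>0$, of \cite{Lin}, where $O(\alpha)$ is conjectured.

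The one result we quote is Rost's formula \cite{Rost} (see also \cite[Section 2]{Martin}): for i.i.d.\ exponential weights of mean one and $x,y>0$,
\begin{equation}\label{rost}
\lim_{N\to\infty}N^{-1}\mE T(\fl{Nx},\fl{Ny})=(\sqrt x+\sqrt y\,)^2.
\end{equation}
It is used at the very end, to identify the constant $2$.

\section{Bernoulli bounds for strict-weak paths in a random environment}\label{sec:bern}

From now on we shift the origin and work in a fixed box $\{1,\dots,m\}\times\{1,\dots,n\}$. Let $\Pi$ be the set of up-right paths from $(1,1)$ to $(m,n)$. For $\pi\in\Pi$, let $\pi_\uparrow$ consist of the last site of $\pi$ in each of the $n$ rows, and $\pi_\rightarrow$ of its last site in each of the $m$ columns. For a real array $Y$ define
\[
T[Y]=\max_{\pi\in\Pi}\sum_{z\in\pi}Y(z),\quad
\Tu[Y]=\max_{\pi\in\Pi}\sum_{z\in\pi_\uparrow}Y(z),\quad
\Th[Y]=\max_{\pi\in\Pi}\sum_{z\in\pi_\rightarrow}Y(z).
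\]
Transposing the box interchanges $\Tu$ and $\Th$. A site from which $\pi$ steps up lies in $\pi_\uparrow$, a site from which it steps right lies in $\pi_\rightarrow$, and $(m,n)$ lies in both. Hence $\pi=\pi_\uparrow\cup\pi_\rightarrow$, and
\begin{equation}\label{split}
\bigl|\,T[Y]-\Tu[Y]\,\bigr|\le\Th[\,|Y|\,].
\end{equation}

The next inequalities are finite-box versions of bounds in \cite[Theorem 3.2]{LS}.

\begin{prop}\label{prop:bern}
Let $p_1,\dots,p_n$ be i.i.d.\ with mean $\bar p$ and values in $[0,b]\subseteq[0,1]$. Given these, let the $B(i,j)$ be independent Bernoulli$(p_j)$ variables. Then
\begin{align}
\mE\Tu[B]&\le n\bar p+2\sqrt{mn\,\bar p(1-\bar p)},\label{up}\\
\mE\Th[B]&\le mb+2\sqrt{mn\,\bar p}.\label{right}
\end{align}
\end{prop}

Both follow from one lemma about nonrandom parameters.

\begin{lem}\label{lem:stat}
Let the $B(i,j)$ be independent Bernoulli$(p_{ij})$ variables. Suppose that $\lambda_1,\dots,\lambda_m\ge0$ and $q_1,\dots,q_n\in[0,1]$ satisfy
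\begin{equation}\label{balance}
p_{ij}(1-q_j)=\lambda_i(q_j-p_{ij})\qquad\text{for all }i,j.
\end{equation}
Then $E\,\Tu[B]\le\sum_i\lambda_i+\sum_jq_j$.
\end{lem}

\begin{proof}
First look at a single site and drop the indices. Let $U$, $V$, $B$ be independent, with $U$ geometric of mean $\lambda$, $V$ Bernoulli$(q)$ and $B$ Bernoulli$(p)$. Put
\begin{equation}\label{map}
U'=\max(V,U+B)-V,\qquad V'=\max(V,U+B)-U.
\end{equation}
We claim that $(U',V')$ has the law of $(U,V)$. Since $U'-V'=U-V$, it suffices to compare $V'$ with $V$ given $U-V=k$. If $k=-1$, both equal $1$. If $k\ge0$, then $V'=B$ is Bernoulli$(p)$. So is $V$, because \eqref{balance} can be written as $(1-p)q\lambda=p(1-q)(1+\lambda)$, which gives
\[
(1-p)\,P(U=k+1,V=1)=p\,P(U=k,V=0).
\]

Now set $G(0,0)=0$. Let the increments $G(i,0)-G(i-1,0)$ be geometric with means $\lambda_i$, and let the increments $G(0,j)-G(0,j-1)$ be Bernoulli$(q_j)$, all independent of each other and of the array $B$. Inside the box define
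\[
G(i,j)=\max\{G(i-1,j),\;G(i,j-1)+B(i,j)\}.
\]
If $\pi_\uparrow=\{(i_j,j):1\le j\le n\}$ and $i_0=0$, then $i_{j-1}\le i_j$, and so $G(i_j,j)\ge G(i_{j-1},j-1)+B(i_j,j)$. Thus $G(m,n)\ge\Tu[B]$.

The increments $U_{i,j}=G(i,j)-G(i-1,j)$ and $V_{i,j}=G(i,j)-G(i,j-1)$ arise from $U_{i,j-1}$, $V_{i-1,j}$ and $B(i,j)$ by the map \eqref{map}. Suppose that $U_{1,j-1},\dots,U_{m,j-1}$ are independent geometric variables with means $\lambda_1,\dots,\lambda_m$, as they are for $j=1$. The claim and induction on $i=0,\dots,m$ show that
\[
U_{1,j},\dots,U_{i,j},\;V_{i,j},\;U_{i+1,j-1},\dots,U_{m,j-1}
\]
are independent, that the $U$'s keep their laws, and that $V_{i,j}$ is Bernoulli$(q_j)$. The supposition therefore passes from each row to the next, and
\[
E\,G(m,n)=E\,G(0,n)+\sum_iE\,U_{i,n}=\sum_jq_j+\sum_i\lambda_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bern}]
Condition on $\{p_j\}$. For $\lambda>0$, equation \eqref{balance} holds with $\lambda_i=\lambda$ and $q_j=p_j+p_j(1-p_j)/(\lambda+p_j)\in[0,1]$. Averaging, and using the concavity of $p(1-p)$, we get
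\[
\mE\Tu[B]\le m\lambda+n\bar p+n\bar p(1-\bar p)/\lambda.
\]
The infimum over $\lambda$ is \eqref{up}.

For \eqref{right}, apply the lemma to the transposed array. Give its $m$ rows a common parameter $q\in(b,1]$, and give its $j$th column the parameter $\lambda_j=p_j(1-q)/(q-p_j)\le p_j/(q-b)$. Then
\[
\mE\Th[B]\le mq+n\bar p/(q-b).
\]
This is also true for $q>1$, because $\Th[B]\le m$. Take the infimum over $q>b$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume $m\le n$ and write $a=m/n$. For $K>0$ let $X_K=\max(-K,\min(X,K))$ and $W=X-X_K$, so that $|W|=(|X|-K)_+$. Define $\mu_K$ and $\sigma_K$ from $X_K$ as $\mu$ and $\sigma$ were defined from $X$. Since $\sigma=\|X(0,0)-\mE(X(0,0)\mid F_0)\|_2$, and likewise for $\sigma_K$, the triangle inequality and \eqref{mink} give
\begin{equation}\label{sigma}
|\sigma-\sigma_K|\le\|W(0,0)\|_2\le\e(K).
\end{equation}

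The first lemma passes to bounded weights and to one site per row.

\begin{lem}\label{lem:trunc}
$\bigl|(\mE T[X]-n\mu)-(\mE\Tu[X_K]-n\mu_K)\bigr|\le6\e(K)\sqrt{mn}+(K+A)m$.
\end{lem}

\begin{proof}
Each array of indicators below is of the kind treated in Proposition \ref{prop:bern}. From $|X|\le K+\int_K^\infty I(|X|>x)\,dx$ and \eqref{right},
\begin{equation}\label{horiz}
\begin{aligned}
\mE\Th[\,|X|\,]&\le Km+\int_K^\infty\Bigl(mb(x)+2\sqrt{mn\,\bar p(x)}\Bigr)dx\\
&\le(K+A)m+2\e(K)\sqrt{mn}.
\end{aligned}
\end{equation}
By \eqref{split}, this bounds $|\mE T[X]-\mE\Tu[X]|$.

Next, $W=\int_0^\infty\{I(W>x)+I(W\ge-x)-1\}\,dx$ and $\pi_\uparrow$ has exactly $n$ sites. Hence
\[
\Tu[W]\le\int_0^\infty\bigl\{\Tu[I(W>x)]+\Tu[I(W\ge-x)]-n\bigr\}\,dx.
\]
The integrand is at most $2\sum_zI(|W(z)|>x)$ in absolute value, so Fubini's theorem applies. For both Bernoulli arrays, the factor $\bar p(1-\bar p)$ in \eqref{up} is at most $\mP(|W(0,0)|>x)=\bar p(K+x)$. The terms $n\bar p$ in \eqref{up}, together with the $-n$, integrate to $n\,\mE W(0,0)$. Thus
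\[
\mE\Tu[W]\le n(\mu-\mu_K)+4\e(K)\sqrt{mn}.
\]
The same argument gives $\mE\Tu[-W]\le-n(\mu-\mu_K)+4\e(K)\sqrt{mn}$. Since
\[
-\Tu[-W]\le\Tu[X]-\Tu[X_K]\le\Tu[W],
\]
these two bounds and \eqref{horiz} prove the lemma.
\end{proof}

The second lemma removes the environment and the weight distribution together. Let $\eta$ be an array of i.i.d.\ fair signs $\pm1$, independent of $X$.

\begin{lem}\label{lem:swap}
$\bigl|\mE\Tu[X_K]-n\mu_K-\sigma_K\mE\Tu[\eta]\bigr|\le na^{2/3}\bigl(K^3+\log(2e/a)\bigr)$.
\end{lem}

\begin{proof}
Put $Y=\mu_K+\sigma_K\eta$, so that $\Tu[Y]=n\mu_K+\sigma_K\Tu[\eta]$. Because the $F_j$ are independent, the $2n$ rows of $X_K$ and $Y$ are independent random vectors under $\mP$. If $\xi=(\xi_1,\dots,\xi_m)$ is any one of them, then
\begin{equation}\label{moments}
\mE\xi_i=\mu_K\qquad\text{and}\qquad\mE(\xi_i-\xi_k)^2=2\sigma_K^2\quad\text{for }i\ne k.
\end{equation}
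For a row of $X_K$, the second identity follows by conditioning on $F_j$: the random mean cancels in the difference. Also, the entries of $\xi$ lie in an interval of length $2K$, since $\sigma_K\le K$.

For $\beta>0$ and an array $Z$, define
\[
L[Z]=\frac1\beta\log\sum_{\pi\in\Pi}\exp\Bigl(\beta\sum_{z\in\pi_\uparrow}Z(z)\Bigr).
\]
As $|\Pi|\le\binom{2n}{m}\le(2e/a)^m$, we have
\begin{equation}\label{soft}
0\le L[Z]-\Tu[Z]\le\beta^{-1}m\log(2e/a).
\end{equation}

Turn $X_K$ into $Y$ one row at a time. Consider the step that changes row $j$, and let $\xi$ be that row, either before or after the change. Each $\pi_\uparrow$ has exactly one site in row $j$. Grouping the paths by this site gives
\[
L=L_0+\beta^{-1}\phi(\beta),\qquad\phi(t)=\log\sum_{i=1}^mw_ie^{t\xi_i},
\]
where the number $L_0$ and the probability vector $w$ depend only on the other rows. The function $\phi$ is a cumulant generating function, so
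\[
\phi(0)=0,\qquad\phi'(0)=\sum_iw_i\xi_i,\qquad\phi''(0)=\frac12\sum_{i,k}w_iw_k(\xi_i-\xi_k)^2.
\]
Moreover $\phi'''(t)$ is the third central moment of a law carried by $\{\xi_1,\dots,\xi_m\}$. That law has range at most $2K$ and variance at most $K^2$, so $|\phi'''(t)|\le2K^3$. Since $w$ is independent of $\xi$, Taylor's formula and \eqref{moments} yield
\[
\Bigl|\,\mE L-\mE L_0-\mu_K-\frac{\beta\sigma_K^2}{2}\,\mE\sum_{i\ne k}w_iw_k\Bigr|\le\frac{\beta^2K^3}{3}.
\]
Apart from $\mE L$, the terms on the left are the same before and after the change. Each of the $n$ steps therefore moves $\mE L$ by at most $\beta^2K^3$. With \eqref{soft},
\[
\bigl|\mE\Tu[X_K]-\mE\Tu[Y]\bigr|\le n\beta^2K^3+\beta^{-1}m\log(2e/a).
\]
Choose $\beta=a^{1/3}$.
\end{proof}

We can now finish the proof. Let $c_{m,n}=\mE\Tu[\eta]/\sqrt{mn}$. Then $c_{m,n}\ge0$ because a fixed path has mean weight zero, and $c_{m,n}\le2$ by \eqref{up} applied to $B=(1+\eta)/2$. Take $K=\log(2e/a)$. Add the two lemmas, divide by $\sqrt{mn}=n\sqrt a$, and use \eqref{sigma} to replace $\sigma_K$ by $\sigma$. The result is
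\begin{equation}\label{key}
\Bigl|\frac{\mE T[X]-n\mu}{\sqrt{mn}}-\sigma c_{m,n}\Bigr|\le\delta_X(a),
\end{equation}
where
\[
\delta_X(a)=8\e(K)+(K+A)a^{1/2}+(K+K^3)a^{1/6}.
\]
The function $\delta_X$ is continuous on $(0,1]$ and tends to $0$ as $a\downarrow0$.

Inequality \eqref{key} holds in particular for an array $\cE$ of i.i.d.\ exponential weights of mean one, for which $\mu=\sigma=A=1$ and $\e(K)=2e^{-K/2}$. The number $c_{m,n}$ is the same for $X$ and $\cE$, and eliminating it gives
\[
\Bigl|\frac{\mE T[X]-n\mu}{\sqrt{mn}}-\sigma\,\frac{\mE T[\cE]-n}{\sqrt{mn}}\Bigr|\le\delta_X(a)+\sigma\delta_{\cE}(a).
\]
Fix $\alpha\in(0,1)$ and take $m=\fl{N\alpha}+1$ and $n=N+1$, so that $T[X]$ has the law of $T(\fl{N\alpha},N)$. As $N\to\infty$ we have $a\to\alpha$, and by \eqref{rost} the second fraction tends to $2+\sqrt\alpha$. Hence
\[
\bigl|\Psi(\alpha,1)-\mu-2\sigma\sqrt\alpha\,\bigr|\le\sigma\alpha+\sqrt\alpha\,\bigl(\delta_X(\alpha)+\sigma\delta_{\cE}(\alpha)\bigr)=o(\sqrt\alpha).
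\]
This proves Theorem \ref{thm:main}. If the weights are bounded, then $\e(K)=0$ for large $K$, and the error above is $O(\alpha^{2/3}\log^3(1/\alpha))$. \qed

\end{document}
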